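\documentclass{amsart}

\usepackage{amssymb}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\Fin}{\mathrm{Fin}}
\newcommand{\Fs}{\mathbf{\Sigma}^0_2}

\begin{document}

\title[Egorov ideals and the Borel--Cantelli lemma]{Egorov ideals and the Borel--Cantelli lemma}
\author{Claude}
\date{Autonomous unpublished manuscript}


\subjclass[2020]{Primary: 03E15, 28A20. Secondary: 40A35}

\begin{abstract}
We give a short proof of Kwela's theorem that the non-pathological $\Fs$ ideals satisfying the ideal version of Egorov's theorem are exactly the countably generated ones. The first Borel--Cantelli lemma replaces the tree embedding and the nested intervals of the original argument. One application of the minimax theorem then extends the result to all $\Fs$ ideals. We also shorten the construction of $2^\omega$ pairwise non-isomorphic Borel Egorov ideals.
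\end{abstract}

\maketitle

\section{Introduction}

Egorov's theorem asserts that pointwise convergence of measurable functions on $[0,1]$ becomes uniform once a set of arbitrarily small measure is removed. Here and below measurability refers to the Lebesgue measure $\lambda$.

Both kinds of convergence can be taken along an ideal $\I$ on $\omega$. For $f_n,f:[0,1]\to\R$ and $\varepsilon>0$ consider the sets
$$D_\varepsilon(x)=\{n\in\omega:\ |f_n(x)-f(x)|\geq\varepsilon\}.$$
The convergence of $(f_n)$ to $f$ is \emph{$\I$-pointwise} if all these sets belong to $\I$. It is \emph{$\I$-uniform on $M\subseteq[0,1]$} if $\bigcup_{x\in M}D_\varepsilon(x)\in\I$ for each $\varepsilon>0$.

\begin{definition}
\label{def}
An ideal $\I$ is \emph{Egorov} if, whenever $\eta>0$ and measurable functions $f_n:[0,1]\to\R$ converge $\I$-pointwise to a measurable function $f$, the convergence is $\I$-uniform on some measurable $M$ with $\lambda([0,1]\setminus M)<\eta$.
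\end{definition}

This property and its variants were investigated by Kadets and Leonov \cite{KL}, Mro\.zek \cite{Mrozek}, Korch \cite{Korch} and Repick\'y \cite{Repicky}. Kadets and Leonov showed that countably generated ideals are Egorov, and Mro\.zek settled the case of non-pathological analytic P-ideals. Kwela \cite[Theorem 4.4]{Kwela} proved that a non-pathological $\Fs$ ideal is Egorov exactly when it is countably generated, which leaves three isomorphism types. Our aim is to give a simpler proof of his theorem.

The difficult part is to produce a counterexample to Egorov's theorem for an ideal that is not countably generated. In \cite[Lemmas 4.2 and 4.3]{Kwela} a positive set is first put in bijection with a finitely branching tree. This takes a nested recursion, which keeps the sets of successors disjoint and makes their sizes equal along each level. The tree is then realized by nested intervals, and a density estimate finishes the argument.

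We keep two ideas from that proof: the observation stated below as Lemma \ref{lem-extension}, and the division of an interval in proportion to a measure, which goes back to \cite[Theorem 3.4]{Mrozek}. The tree embedding, the nested intervals and the density estimate are not needed. We attach one step function to each member of a countable family of finite sets, and choose each of these functions without reference to the others. This is enough because the first Borel--Cantelli lemma holds for arbitrary events, however they overlap.

The paper is arranged as follows. Section \ref{sec:prelim} fixes the notation, and Section \ref{sec:char} restates the Egorov property in terms of random members of the ideal. Kwela's theorem is proved in Section \ref{sec:nonpath} (Theorem \ref{thm-main}), using only Section \ref{sec:char} and the Borel--Cantelli lemma. The last two sections are supplements. In Section \ref{sec:path} we remove the assumption of non-pathology (Theorem \ref{thm-all}). To our knowledge this is new; the ideals of Mazur and Solecki were treated individually in \cite[Section 5]{Kwela}. In Section \ref{sec:many} we give a shorter proof of the other main result of \cite{Kwela}, on the number of Borel Egorov ideals (Theorem \ref{thm-many}).

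\section{Preliminaries}
\label{sec:prelim}

\subsection{Ideals}

An \emph{ideal} on a countably infinite set $\Omega$ is a proper subfamily of $\cP(\Omega)$ that contains the finite sets and is closed under subsets and finite unions. Sets outside $\I$ are called \emph{positive}, and for a positive $A$ the \emph{restriction} $\I\restriction A$ is the ideal $\I\cap\cP(A)$ on $A$. Two ideals are \emph{isomorphic} if a bijection of the underlying sets carries one onto the other. Topological notions refer to the Cantor space $\cP(\Omega)=2^\Omega$.

We call a family of sets \emph{small} (with respect to $\I$) if there are countably many sets in $\I$ such that each member of the family lies inside one of them. Countable unions of small families are small. The ideal $\I$ is \emph{countably generated} if it is itself small. In that case the witnessing sets can be taken to form an increasing sequence.

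\subsection{Sums and products}

For a set $A$ of pairs put $A_{(n)}=\{y:\ (n,y)\in A\}$. If $\emptyset\neq S\subseteq\omega$ and $\I_n$ is an ideal on $\Omega_n$ for $n\in S$, then $\sum_{n\in S}\I_n$ consists of those $A\subseteq\bigcup_{n\in S}\{n\}\times\Omega_n$ that satisfy $A_{(n)}\in\I_n$ for all $n\in S$. We write $\Fin$ for the ideal of finite subsets of $\omega$. For an ideal $\J$ on $\Omega$ we put:
\begin{itemize}
\item $\Fin\oplus\cP(\omega)=\{A\subseteq\{0,1\}\times\omega:\ A_{(0)}\in\Fin\}$;
\item $\Fin\otimes\{\emptyset\}=\{A\subseteq\omega\times\omega:\ A_{(n)}=\emptyset\text{ for all but finitely many }n\}$;
\item $\Fin\otimes\J=\{A\subseteq\omega\times\Omega:\ A_{(n)}\in\J\text{ for all but finitely many }n\}$.
\end{itemize}

\subsection{Submeasures}

A \emph{submeasure} is a monotone and subadditive map $\phi:\cP(\omega)\to[0,\infty]$ that vanishes at $\emptyset$ and is finite on finite sets. It is \emph{lower semicontinuous} (lsc) if $\phi(A)$ is always the supremum of $\phi(F)$ over finite $F\subseteq A$. By Mazur's theorem \cite[Lemma 1.2]{Mazur}, the $\Fs$ ideals on $\omega$ are precisely the ideals of the form
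$$\Fin(\phi)=\{A\subseteq\omega:\ \phi(A)<\infty\}$$
with $\phi$ an lsc submeasure. A submeasure is \emph{non-pathological} if it is the pointwise supremum of the measures it dominates. A $\Fs$ ideal is \emph{non-pathological} if it equals $\Fin(\phi)$ for some non-pathological lsc $\phi$.

\section{A characterization}
\label{sec:char}

A map $X:[0,1]\to\I$ is \emph{measurable} if the set $\{x:\ i\in X(x)\}$ is measurable for each $i$. As in probability theory, we abbreviate this set to $\{i\in X\}$, and we read $\{X\subseteq A\}$ and $\{X\not\subseteq A\}$ in the same way. The following is a form of \cite[Theorem 2.1]{KL}.

\begin{proposition}
\label{prop-char}
An ideal $\I$ is Egorov if and only if for every measurable $X:[0,1]\to\I$ and every $\eta>0$ there is $A\in\I$ with $\lambda\{X\not\subseteq A\}<\eta$.
\end{proposition}

\begin{proof}
Let $\I$ be Egorov. The characteristic functions of the sets $\{i\in X\}$ converge $\I$-pointwise to $0$, and for them $D_1=X$. Take $M$ from Definition \ref{def} and put $A=\bigcup_{x\in M}X(x)$.

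Conversely, let $f_n$, $f$ and $\eta$ be as in Definition \ref{def}. For each $m\geq1$ choose $A_m\in\I$ with $\lambda\{D_{1/m}\not\subseteq A_m\}<2^{-m}\eta$. Then $M=\bigcap_{m\geq 1}\{D_{1/m}\subseteq A_m\}$ is as required.
\end{proof}

\section{Non-pathological \texorpdfstring{$\Fs$}{F-sigma} ideals}
\label{sec:nonpath}

Throughout this section $\phi$ is an lsc submeasure and $\I=\Fin(\phi)$ is an ideal. The first lemma isolates an observation made inside the proof of \cite[Lemma 4.2]{Kwela}. Similar arguments for analytic families appear in \cite{Todorcevic} and \cite[Proposition 4.1]{AKPS}.

\begin{lemma}
\label{lem-extension}
If $\I$ is not countably generated, then there are $k\in\omega$ and a family $T\subseteq\Fin$ with $\emptyset\in T$ such that every $s\in T$ satisfies $\phi(s)\leq k$ and
$$E_s=\{i\in\omega\setminus s:\ s\cup\{i\}\in T\}\notin\I.$$
\end{lemma}

\begin{proof}
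Since $\I$ is not small, there is $k$ such that $K=\{A:\ \phi(A)\leq k\}$ is not small. Put $K_s=\{A\in K:\ s\subseteq A\}$ and $T=\{s\in\Fin:\ K_s\text{ is not small}\}$. Then $\emptyset\in T$. Let $s\in T$. As $K_s$ is non-empty, $\phi(s)\leq k$. Moreover,
$$K_s\subseteq\cP(s\cup E_s)\cup\bigcup_{i\notin s\cup E_s}K_{s\cup\{i\}},$$
and each $K_{s\cup\{i\}}$ on the right is small. Hence $\cP(s\cup E_s)$ is not small, so $E_s\notin\I$.
\end{proof}

Non-pathology will be used only through the following condition on $\phi$:
\begin{itemize}
\item[($*$)] for all $E\notin\I$ and $j\in\omega$ there is a probability measure $p$, concentrated on a finite subset of $E$, such that $p(A)\leq2^{-j}$ whenever $\phi(A)\leq j$.
\end{itemize}
If $\phi$ is non-pathological, then ($*$) holds. Indeed, take a finite $F\subseteq E$ with $\phi(F)>j2^j$ and a measure $\mu\leq\phi$ with $\mu(F)>j2^j$, and let $p(A)=\mu(A\cap F)/\mu(F)$.

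\begin{lemma}
\label{lem-BC}
If $\phi$ satisfies $(*)$ and $\I$ is not countably generated, then there is a measurable $X:[0,1]\to\I$ such that $\lambda\{X\subseteq A\}=0$ for every $A\in\I$.
\end{lemma}

\begin{proof}
Take $k$ and $T$ from Lemma \ref{lem-extension}, and list $T$ as $s_0,s_1,\ldots$ without repetitions. For each $j$ let $p_j$ be given by ($*$) for $E_{s_j}$ and $j$. Cutting $[0,1]$ into finitely many intervals of lengths $p_j(\{i\})$, we get a step function $\xi_j:[0,1]\to E_{s_j}$ with
\begin{equation}
\label{eq-small}
\lambda(\xi_j^{-1}[A])\leq2^{-j}\quad\text{whenever }\phi(A)\leq j.
\end{equation}

For $x\in[0,1]$ define a strictly increasing sequence of members of $T$ by
$$t_0(x)=\emptyset,\qquad t_{n+1}(x)=s_j\cup\{\xi_j(x)\}\quad\text{if }t_n(x)=s_j,$$
and put $X(x)=\bigcup_nt_n(x)$. By induction each $t_n$ is a step function, so $X$ is measurable. Lower semicontinuity gives $\phi(X(x))\leq k$, so $X(x)\in\I$.

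The sets $t_n(x)$ are distinct, and therefore $\xi_j(x)\in X(x)$ for infinitely many $j$. Thus for every $A\in\I$ we have
$$\{X\subseteq A\}\subseteq\limsup_{j\to\infty}\xi_j^{-1}[A].$$
Since \eqref{eq-small} applies to all $j\geq\phi(A)$, the set on the right is null by the Borel--Cantelli lemma.
\end{proof}

\begin{theorem}[Kwela]
\label{thm-main}
For a non-pathological $\Fs$ ideal $\I$ the following conditions are equivalent:
\begin{itemize}
\item[(a)] $\I$ is Egorov;
\item[(b)] $\I$ is countably generated;
\item[(c)] $\I$ is isomorphic to one of $\Fin$, $\Fin\oplus\cP(\omega)$, $\Fin\otimes\{\emptyset\}$.
\end{itemize}
\end{theorem}

\begin{proof}
(a)$\implies$(b): Combine Lemma \ref{lem-BC} with Proposition \ref{prop-char}.

The other implications are standard and hold for all ideals. Clearly (c) implies (b). Assume (b), and fix $B_0\subseteq B_1\subseteq\ldots$ in $\I$ such that each member of $\I$ lies in some $B_n$. Note that $\bigcup_nB_n=\omega$.

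(b)$\implies$(a): For a measurable $X:[0,1]\to\I$ the sets $\{X\not\subseteq B_n\}$ decrease to $\emptyset$. Their measures tend to $0$, and Proposition \ref{prop-char} applies.

(b)$\implies$(c): Suppose that $B_{n+1}\setminus B_n$ is finite for all $n$ from some $m$ on. Then $\I=\{A:\ A\setminus B_m\in\Fin\}$. This ideal is $\Fin$ if $B_m$ is finite, and a copy of $\Fin\oplus\cP(\omega)$ if $B_m$ is infinite. In the remaining case we can pass to a subsequence for which $B_0,B_1\setminus B_0,B_2\setminus B_1,\ldots$ are all infinite. A bijection mapping these sets onto the columns $\{n\}\times\omega$ carries $\I$ onto $\Fin\otimes\{\emptyset\}$.
\end{proof}

\section{Pathological \texorpdfstring{$\Fs$}{F-sigma} ideals}
\label{sec:path}

Condition ($*$) turns out to follow from the Egorov property itself. To see this we use von Neumann's minimax theorem \cite{vN}: for a finite real matrix $(a_{uv})$,
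$$\min_p\max_v\sum_up_ua_{uv}=\max_q\min_u\sum_vq_va_{uv},$$
where $p$ and $q$ range over probability vectors. This kind of duality between measures and coverings is due to Kelley \cite{Kelley}, and Hru\v s\'ak \cite{Hrusak} applied it to pathological analytic P-ideals. Measures that are uniformly small on a compact part of an ideal also occur in Leonetti's recent characterization of non-pathological $\Fs$ ideals \cite{Leonetti}.

\begin{lemma}
\label{lem-minimax}
If $\phi$ is an lsc submeasure and $\I=\Fin(\phi)$ is an Egorov ideal, then $\phi$ satisfies $(*)$.
\end{lemma}

\begin{proof}
Suppose that ($*$) fails for $E$ and $j$. The set $K=\{A:\ \phi(A)\leq j\}$ is compact by lower semicontinuity, and the sets $U_i=\{A\in K:\ i\in A\}$ are clopen in $K$.

Let $F\subseteq E$ be finite and non-empty. Every probability measure on $F$ gives mass greater than $2^{-j}$ to some $A\in K\cap\cP(F)$. Apply the minimax theorem to the incidence matrix of $F$ and $K\cap\cP(F)$. It yields a probability measure $\nu_F$ on $K$ with $\nu_F(U_i)\geq2^{-j}$ for all $i\in F$. Let $F$ run through the finite initial segments of $E$. The Borel probability measures on $K$ form a weak$^*$ compact set, so the measures $\nu_F$ have a cluster point $\nu$. It satisfies $\nu(U_i)\geq2^{-j}$ for all $i\in E$.

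Choose a Borel map $X:[0,1]\to K$ with distribution $\nu$ (embed $K$ in $\R$ and take the quantile function of $\nu$). By Proposition \ref{prop-char} there is $A\in\I$ with $\lambda\{X\not\subseteq A\}<2^{-j}$. Since $E\notin\I$, there is $i\in E\setminus A$, and we obtain the contradiction
\[
2^{-j}\leq\nu(U_i)=\lambda\{i\in X\}\leq\lambda\{X\not\subseteq A\}<2^{-j}.\qedhere
\]
\end{proof}

\begin{theorem}
\label{thm-all}
Conditions \textup{(a)}, \textup{(b)} and \textup{(c)} of Theorem \ref{thm-main} are equivalent for every $\Fs$ ideal.
\end{theorem}

\begin{proof}
Only (a)$\implies$(b) used non-pathology. This implication now follows from Lemmas \ref{lem-minimax} and \ref{lem-BC} and Proposition \ref{prop-char}.
\end{proof}

An ideal is \emph{tall} if every infinite set has an infinite subset in the ideal. None of the three ideals in (c) is tall, so we get the following.

\begin{corollary}
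No tall $\Fs$ ideal is Egorov.
\end{corollary}

This covers the ideals of Mazur and Solecki considered in \cite[Section 5]{Kwela}. It also covers the random graph ideal, which is pathological by \cite{Leonetti}.

\begin{remark}
Kadets and Leonov require the property from Definition \ref{def} on every finite measure space. The proofs of Proposition \ref{prop-char} and of (b)$\implies$(a) work on any such space. Hence, for $\Fs$ ideals, their stronger property is also equivalent to (a), (b) and (c).
\end{remark}

\section{Uncountably many Borel Egorov ideals}
\label{sec:many}

Put $\Fin^1=\Fin$ and $\Fin^{n+1}=\Fin\otimes\Fin^n$. By induction, $\Fin^n$ is an ideal on $\omega^n$ of finite Borel rank. We use the same two facts about these ideals as \cite{Kwela} does:
\begin{itemize}
\item[(i)] every restriction of $\Fin^n$ to a positive set is isomorphic to $\Fin^n$ (\cite[Remark after Proposition 2.9]{KT});
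\item[(ii)] $\Fin^n$ and $\Fin^m$ are not isomorphic if $n\neq m$ (\cite[Section 6]{DS}).
\end{itemize}
The next lemma is known (see \cite[Section 6]{Kwela} and \cite{Repicky}), and we prove it for completeness.

\begin{lemma}
\label{lem-products}
A sum $\sum_{n\in S}\I_n$ of Egorov ideals is Egorov. If $\J$ is a Borel Egorov ideal, then so is $\Fin\otimes\J$.
\end{lemma}

\begin{proof}
We use Proposition \ref{prop-char}. Given $\eta>0$ and a measurable $X$ with values in the sum, choose $A_n\in\I_n$ with $\lambda\{X_{(n)}\not\subseteq A_n\}<2^{-n-1}\eta$, and take $A=\bigcup_{n\in S}\{n\}\times A_n$.

Now let $X$ take values in $\Fin\otimes\J$. Split $X(x)$ into the part $Y(x)$ formed by its sections that belong to $\J$ and the remainder $Z(x)$. Both maps are measurable, as $\J$ is Borel. The map $Y$ takes values in $\sum_{n\in\omega}\J$, and $Z$ takes values in a copy of $\Fin\otimes\{\emptyset\}$. These are Egorov ideals contained in $\Fin\otimes\J$. It remains to apply Proposition \ref{prop-char} to $Y$ and to $Z$ with $\eta/2$ and to take the union of the two resulting sets.
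\end{proof}

The ideals in \cite[Theorem 7.3]{Kwela} are built from $\sum_n\Fin^{n+1}$ and an almost disjoint family, and they are told apart by a case analysis. It is simpler to omit some of the summands.

\begin{theorem}[Kwela]
\label{thm-many}
There is a family of $2^\omega$ Egorov $\mathbf{\Pi}^0_\omega$ ideals, no two of which are isomorphic.
\end{theorem}

\begin{proof}
For a non-empty $S\subseteq\omega\setminus\{0\}$ let $\J_S=\sum_{n\in S}\Fin^n$. This ideal is Egorov by Lemma \ref{lem-products}. It is $\mathbf{\Pi}^0_\omega$, being a countable intersection of sets of finite Borel rank.

Suppose that a bijection $h$ carries $\J_S$ onto $\J_{S'}$, and let $n\in S$. The set $h[\{n\}\times\omega^n]$ is positive, so for some $m\in S'$ it meets $\{m\}\times\omega^m$ in a positive set $W$. Then $h$ induces an isomorphism between $\J_S\restriction h^{-1}[W]$ and $\J_{S'}\restriction W$. By (i), these ideals are copies of $\Fin^n$ and $\Fin^m$, so $n=m$ by (ii). Thus $S\subseteq S'$, and by symmetry $S=S'$.
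\end{proof}

\begin{thebibliography}{99}

\bibitem{AKPS}
A.~Avil\'es, V.~Kadets, A.~P\'erez and S.~Solecki, \emph{Baire theorem for ideals of sets}, J. Math. Anal. Appl. \textbf{445} (2017), 1221--1231.

\bibitem{DS}
G.~Debs and J.~Saint Raymond, \emph{Filter descriptive classes of Borel functions}, Fund. Math. \textbf{204} (2009), 189--213.

\bibitem{Hrusak}
M.~Hru\v s\'ak, \emph{Kat\v etov order on Borel ideals}, Arch. Math. Logic \textbf{56} (2017), 831--847.

\bibitem{KL}
V.~Kadets and A.~Leonov, \emph{Dominated convergence and Egorov theorems for filter convergence}, Zh. Mat. Fiz. Anal. Geom. \textbf{3} (2007), 196--212.

\bibitem{Kelley}
J.~L.~Kelley, \emph{Measures on Boolean algebras}, Pacific J. Math. \textbf{9} (1959), 1165--1177.

\bibitem{Korch}
M.~Korch, \emph{A generalized Egorov's statement for ideals}, Real Anal. Exchange \textbf{42} (2017), 269--282.

\bibitem{Kwela}
A.~Kwela, \emph{Egorov ideals}, arXiv:2312.00205 (2023).

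\bibitem{KT}
A.~Kwela and J.~Tryba, \emph{Homogeneous ideals on countable sets}, Acta Math. Hungar. \textbf{151} (2017), 139--161.

\bibitem{Leonetti}
P.~Leonetti, \emph{Nonpathological submeasures and $F_\sigma$ ideals}, arXiv:2611.02266 (2026).

\bibitem{Mazur}
K.~Mazur, \emph{$F_\sigma$-ideals and $\omega_1\omega_1^*$-gaps in the Boolean algebras $P(\omega)/I$}, Fund. Math. \textbf{138} (1991), 103--111.

\bibitem{Mrozek}
N.~Mro\.zek, \emph{Ideal version of Egorov's theorem for analytic P-ideals}, J. Math. Anal. Appl. \textbf{349} (2009), 452--458.

\bibitem{vN}
J.~von Neumann, \emph{Zur Theorie der Gesellschaftsspiele}, Math. Ann. \textbf{100} (1928), 295--320.

\bibitem{Repicky}
M.~Repick\'y, \emph{Ideal generalizations of Egoroff's theorem}, Arch. Math. Logic \textbf{59} (2020), 957--977.

\bibitem{Todorcevic}
S.~Todor\v cevi\'c, \emph{Analytic gaps}, Fund. Math. \textbf{150} (1996), 55--66.

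\end{thebibliography}

\end{document}
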